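# Optimal estimation of covariance matrices and spectral densities under cellwise contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the covariance matrix $\Sigma$ of $n$ Gaussian vectors in $\mathbb R^d$ when a fraction $\varepsilon$ of the entries of each variable is replaced by arbitrary values. Every vector may then be spoiled, and the usual operator norm guarantees are void for well-conditioned $\Sigma$ unless $\varepsilon\ll1/d$. We show that the minimax risk in operator norm over $\{\|\Sigma\|\le M,\ \operatorname{tr}\Sigma\le Mr\}$ is of exact order $M\min\{1,\sqrt r(\varepsilon+n^{-1/2})\}$. The estimator plugs medians of absolute differences into a clipping rule, and then matches robust scales of linear filters with their Gaussian values. For a stationary series with $\varepsilon n$ outliers, the same method gives in polynomial time the exact uniform rate $(\varepsilon^2+\log n/n)^{\alpha/(2\alpha+1)}$ for a spectral density of smoothness $\alpha$. We also determine, up to a factor $\sqrt{\log(1/\varepsilon)}$, the rates in Frobenius norm and for the coefficients of an AR($p$) process. In the latter case the cost of the outliers does not depend on $p$.

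**MSC:** 62F35, 62H12, 62M15.

**Keywords:** cellwise outliers, covariance matrix, spectral density, auto-regressive model, minimax rate.

## 1. Introduction

Gross errors often affect single entries of a data set rather than whole observations, both in multivariate data [2, 23] and in time series [11, 21]. A small proportion of bad entries can then spoil most observations of a high-dimensional sample, or most long stretches of a series.

The case of outlying observations is well understood. If a fraction $\varepsilon$ of $n$ Gaussian vectors is replaced, the optimal error in operator norm is $\|\Sigma\|(\sqrt{r/n}+\varepsilon)$, where $r=\operatorname{tr}\Sigma/\|\Sigma\|$ [5, 20]. With outlying cells, the fraction of spoiled vectors can reach $\varepsilon d$, and $\varepsilon d$ replaces $\varepsilon$ in this bound.

Many procedures have been designed for outlying cells since [2]; see [1] and the survey [23]. Their theory mostly concerns breakdown values or entrywise errors. Pairwise robust covariances have an entrywise error of order $\varepsilon+\sqrt{\log d/n}$ [17], which again gives $\varepsilon d$ in operator norm. Operator norm bounds for missing values and for random contamination independent of the data are given in [22]. Adversarial corruption of cells is studied in [16] for the mean and in [8] for linear regression. To our knowledge, the minimax rate for the covariance matrix has remained open, even for Gaussian data.

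Time series raise the same difficulty. One outlier spoils $p+1$ residuals of an AR($p$) fit, which has motivated robust filters [11, 21]. The autocovariances can instead be estimated lag by lag [18], but the errors then accumulate over the lags.

We consider two models. In the first one, $x_1,\dots,x_n$ are i.i.d. $\mathcal N(0,\Sigma)$ vectors in $\mathbb R^d$, and we observe an array $z$ such that
$$\#\{i:\ z_{ij}\ne x_{ij}\}\le\varepsilon n,\qquad1\le j\le d.\tag{1}$$
In the second one, $(x_t)$ is a centered stationary Gaussian process with variance $\sigma^2>0$ and spectral density $f(\omega)=\sum_k\operatorname{Cov}(x_0,x_k)e^{ik\omega}$. We observe $z_1,\dots,z_n$ such that
$$\#\{t:\ z_t\ne x_t\}\le\varepsilon n.\tag{2}$$
The positions and values of the outliers may depend on all the clean data. Minimax risks include the supremum over these mechanisms.

Throughout, $0<\varepsilon\le1/10$, and $\|\cdot\|$ is the Euclidean or the operator norm. The constants $c,C$ and those implied by $\asymp$ are absolute, except for the dependence shown in subscripts.

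We start from an idea of Chakar, Lebarbier, Lévy-Leduc and Robin [4], who segment an AR(1) series. They difference the series so that changes in the mean become isolated outliers, recover the dependence from robust scales of filtered data, and plug the result into a second stage. Their filters involve two observations, so one outlier has little effect on them. A whole covariance structure requires long filters. We therefore use their median of absolute differences to clip each variable before filtering. Clipping at a fixed level biases the scale of each filter. The main point of our analysis is that, *once the marginal scales are fixed*, this bias is Lipschitz in $\Sigma$ for the operator norm, with a small dimension-free constant. It can thus be inverted at no cost in the rate.

Section 2 treats the marginal scales. Sections 3 and 4 give the exact minimax rates for the covariance matrix and the spectral density. Section 5 deals with quadratic losses. All proofs are in the Appendix.

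## 2. Robust estimation of the marginal scales

For a column of the array in (1), or for the series in (2), let
$$\hat\sigma=\operatorname{med}_i|z_i|\big/\Phi^{-1}(3/4),\tag{3}$$
where $\Phi$ is the standard normal distribution function.

**Proposition 1.** *Let $x\in\mathbb R^n$ be a centered Gaussian vector whose coordinates have variance $\sigma^2$ and whose covariance matrix has norm at most $M\sigma^2$. If $z$ differs from $x$ in at most $\varepsilon n$ entries, then*
$$(\mathbb E|\hat\sigma-\sigma|^8)^{1/8}\le C\sigma\big(\varepsilon+\sqrt{M/n}\big),\qquad\mathbb P(\hat\sigma>2\sigma)\le e^{-cn/M}.$$

This is proved in Appendix A.1. In model (1) it applies to each column with $M=1$. In that model $\sigma$ and $\hat\sigma$ denote the vectors of true and estimated standard deviations, and $D,\hat D$ the corresponding diagonal matrices.

**Remark 1.** Suppose that each column of an array $y$ also has an unknown piecewise constant mean, and that its change-points and outliers number at most $\varepsilon n$ in total. As in [4], take the differences $z_i=(y_{2i}-y_{2i-1})/\sqrt2$. They satisfy (1) with parameters $\lfloor n/2\rfloor$ and $3\varepsilon$, and (3) becomes a median of absolute differences. For $\varepsilon\le1/30$, our results for model (1) thus cover unknown means and asynchronous changes of any size. Likewise, the first differences of a series with change-points and outliers follow model (2), so Section 4 estimates the spectrum of the increments of the noise. Other difference-based estimators are studied in [10, 15].

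## 3. Covariance matrix estimation

In this section we work in model (1) with $\|\Sigma\|\le M$. For $a\in[0,\infty)^d$, let $c_a(x)$ be the vector obtained by clipping each $x_j$ to $[-5a_j,5a_j]$. Put
$$\theta=(200M)^{-1/2},\qquad\ell(u)=2\theta^{-2}(1-\cos\theta u).$$
For a covariance matrix $\Gamma$, let $s(\Gamma)=(\Gamma_{jj}^{1/2})_j$. The robust variance of a filter $v$ and its empirical version are
$$V_\Gamma(v)=\mathbb E\,\ell\big(\langle v,c_{s(\Gamma)}(X)\rangle\big),\quad X\sim\mathcal N(0,\Gamma),\qquad\hat V(v)=\frac1n\sum_{i=1}^n\ell\big(\langle v,c_{\hat\sigma}(z_i)\rangle\big).$$
We define $\hat\Sigma$ as a minimizer, over $0\preceq\Gamma\preceq MI$, of
$$J(\Gamma)=\sup_{\|v\|\le1}|\hat V(v)-V_\Gamma(v)|+\sqrt M\,\|\hat\sigma-s(\Gamma)\|.$$
For an integer $1\le r\le d$, let $\mathcal C(M,r)=\{\Sigma\succeq0:\|\Sigma\|\le M,\ \operatorname{tr}\Sigma\le Mr\}$.

**Proposition 2.** *In model (1) with $\|\Sigma\|\le M$,*
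$$\mathbb E\|\hat\Sigma-\Sigma\|\le C\sqrt{M\operatorname{tr}\Sigma}\,\big(\varepsilon+n^{-1/2}\big).$$
*Moreover, for all $n$, $d$, $r$ and $\varepsilon$,*
$$\inf_{\tilde\Sigma}\ \sup_{\mathcal C(M,r)}\mathbb E\|\tilde\Sigma-\Sigma\|\asymp M\min\big\{1,\sqrt r\,(\varepsilon+n^{-1/2})\big\}.$$

This is proved in Appendix A.2.

**Remark 2.** Uniform consistency is possible if and only if $r=o(n)$ and $\varepsilon=o(r^{-1/2})$. For $r=d$, the average observation may thus contain any number $o(\sqrt d)$ of wrong entries. The rate is that of the clean sample covariance [12], with $n$ replaced by $n\wedge\varepsilon^{-2}$. The estimator uses neither $\varepsilon$ nor $r$.

**Remark 3.** Matching a robust statistic with its value under the model is the principle of robust indirect inference [7]. Cosine statistics are a familiar tool for variances under mean shifts, see [13]. After clipping, the outliers move each projection by a small Wasserstein distance, a type of perturbation studied in [25]. Arguments based only on tail bounds would lose logarithmic factors, through a growing clipping level and through the passage to second moments. Lemma 9 avoids both losses.

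## 4. Spectral density estimation

Let $\alpha>0$ and $M\ge2$. Let $\mathcal F(\alpha,M)$ be the set of spectral densities $f\le M\sigma^2$ which, for every $k\ge1$, lie within uniform distance $M\sigma^2k^{-\alpha}$ of a trigonometric polynomial of degree at most $k$. By Jackson's theorem, this covers Hölder smoothness $\alpha$. Assume $n\ge55$ and put
$$h=\big\lfloor(\varepsilon^2+\log n/n)^{-1/(2\alpha+1)}\big\rfloor\in[1,n/4].$$

Let $\mathcal V\subset\mathbb R^{2h}$ consist of the filters
$$\big(K^{-1/2}\cos(j\omega)1_{j\le K}\big)_j,\qquad\big(K^{-1/2}\sin(j\omega)1_{j\le K}\big)_j,\qquad K\in\{h,2h\},\quad\omega\in\tfrac{\pi}{4h}\mathbb Z.$$
Let $u_t$ be $z_t/\hat\sigma$ clipped to $[-5,5]$, and set
$$\hat V(v)=\frac1{n-2h+1}\sum_{t=0}^{n-2h}\ell\Big(\sum_jv_ju_{t+j}\Big).$$

Write $T(g)$ for the $2h\times2h$ Toeplitz matrix of the Fourier coefficients of $g$. Let $\mathcal G$ be the set of even trigonometric polynomials of degree at most $h$, with mean 1 and values in $[0,3M]$. Starting from $g_0=1$, define
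$$g_{k+1}\in\arg\min_{g\in\mathcal G}\ \max_{v\in\mathcal V}\big|v^\top T(g-g_k)v-\hat V(v)+V_{T(g_k)}(v)\big|.\tag{4}$$
The estimator is $\hat f=\hat\sigma^2g_{\lceil\log_2n\rceil}$.

**Proposition 3.** *In model (2), for $n\ge C_{\alpha,M}$,*
$$\inf_{\tilde f}\ \sup_{\mathcal F(\alpha,M)}\sigma^{-2}\,\mathbb E\|\tilde f-f\|_\infty\asymp_{\alpha,M}\Big(\varepsilon^2+\frac{\log n}n\Big)^{\alpha/(2\alpha+1)},$$
*and $\hat f$ attains this rate.*

This is proved in Appendix A.3.

**Remark 4.** The rate for clean data is classical, see [3]. Summing $h$ lagwise robust autocovariances gives an error bound $\varepsilon h+h^{-\alpha}$, hence only $\varepsilon^{\alpha/(\alpha+1)}$ instead of $\varepsilon^{2\alpha/(2\alpha+1)}$.

**Remark 5.** The estimator is computable in polynomial time. By the Fejér–Riesz theorem, (4) is a semidefinite program, and $V_{T(g_k)}(v)$ can be simulated with accuracy $n^{-1/2}$. Errors of this size are simply added to the quantity $\zeta$ in the proof.

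## 5. Quadratic losses

### 5.1. Frobenius norm

Here we repair the signs of the data before forming covariances. Let
$$\mathcal W=\{w\in[-1,1]^n:\|w\|_1\le2\varepsilon n\},$$
$$\mathcal U=\Big\{U\in[-1,1]^{n\times d}:\ \sum_i|U_{ij}-\operatorname{sign}z_{ij}|\le2\varepsilon n\text{ for all }j\Big\}.$$
Let $\hat U$ minimize over $\mathcal U$ the seminorm
$$N(U)=\frac1n\max_{w\in\mathcal W}\|\hat DU^\top w\|,$$
which measures the resilience of the rows in the sense of [24]. With the sine acting entrywise, put
$$\check\Sigma=\hat D\,\sin\Big(\frac\pi{2n}\hat U^\top\hat U\Big)\hat D.$$

**Proposition 4.** *In model (1),*
$$\mathbb E\|\check\Sigma-\Sigma\|_F\le C\Big(\frac{\operatorname{tr}\Sigma}{\sqrt n}+\varepsilon\sqrt{\log(1/\varepsilon)}\sqrt{\|\Sigma\|\operatorname{tr}\Sigma}\Big).$$
*For $r\le n$, the minimax Frobenius risk over $\mathcal C(M,r)$ is at least $cM(r/\sqrt n+\varepsilon\sqrt r)$.*

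Without the Gaussian assumption a logarithm is necessary, and the rate can be found exactly.

**Proposition 5.** *Let $d\le n$. In (1), let the law of $x_1$ range over all laws such that $\mathbb Ee^{\langle t,x_1\rangle}\le e^{\|t\|^2/2}$ for every $t$. The minimax Frobenius risk for the covariance matrix is then of order $d/\sqrt n+\sqrt d\,\varepsilon\log(1/\varepsilon)$.*

We do not know how to evaluate $N$ efficiently. It can be replaced by a sum-of-squares bound on moments, as is done for outlying observations in [14].

**Proposition 6.** *Fix an even integer $q\ge2$ and let $n\ge d^q$. In model (1), there is a polynomial-time estimator with Frobenius risk at most*
$$C_q\Big(\frac{\operatorname{tr}\Sigma}{\sqrt n}+\varepsilon^{1-1/q}\sqrt{\|\Sigma\|\operatorname{tr}\Sigma}\Big).$$

These three propositions are proved in Appendix A.4.

### 5.2. Auto-regressive coefficients

For $M\ge2$, let $\mathcal A(p,M)$ be the set of causal Gaussian AR($p$) processes with $M^{-1}\le f/\sigma^2\le M$. Write $\phi\in\mathbb R^p$ for their coefficients. Extend every $u\in\mathbb R^n$ by zeros, and set
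$$N'(u)=\frac1n\max_{w\in\mathcal W}\Big\|\sum_tw_t\,(u_{t-p},\dots,u_{t+p})\Big\|,\qquad\gamma_k(u)=\frac1n\sum_tu_tu_{t+k}.$$
Let $\hat u$ minimize $N'$ over $\{u\in[-1,1]^n:\|u-\operatorname{sign}z\|_1\le2\varepsilon n\}$, and put $\hat\rho_k=\sin(\pi\gamma_k(\hat u)/2)$ for $1\le k\le p$. Let $\hat\phi$ be the coefficient vector of a member of $\mathcal A(p,M)$ whose first $p$ autocorrelations are closest to $\hat\rho$.

**Proposition 7.** *In model (2) with $p^3\le n$,*
$$\sup_{\mathcal A(p,M)}\mathbb E\|\hat\phi-\phi\|\le C_M\big(\sqrt{p/n}+\varepsilon\sqrt{\log(1/\varepsilon)}\big).$$
*The minimax risk is at least $c(\sqrt{p/n}+\varepsilon)$.*

This is proved in Appendix A.5.

**Remark 6.** The bound remains informative when $\varepsilon p$ is large, although every window of $p+1$ consecutive observations may then contain outliers.

## 6. Conclusion

We have determined, up to constants, the minimax rates under cellwise contamination for a Gaussian covariance matrix in operator norm and for a spectral density in uniform norm. Both are attained by estimating the marginal scales with medians and plugging them into robust variances of linear filters.

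Two questions remain. For quadratic losses and Gaussian data, our bounds differ by a factor $\sqrt{\log(1/\varepsilon)}$. Also, we have no polynomial-time algorithm with the exact rate of Proposition 2; Proposition 6 only approaches its contamination term, for large samples. The constants have not been optimized, and we have made no numerical study.

## Appendix A. Proofs

Below, $\xi$ is a standard normal variable.

### A.1. Proof of Proposition 1

**Lemma 8.** *Let $X_1,\dots,X_k$ be centered, jointly Gaussian vectors whose joint covariance matrix is at most $\operatorname{diag}(p_i\operatorname{Cov}X_i)$. If $|f_i|\le1$, then for all real $t_i$,*
$$\mathbb E\exp\sum_it_i\big(f_i(X_i)-\mathbb Ef_i(X_i)\big)\le\exp\sum_ip_it_i^2/2.$$

*Proof of Lemma 8.* Under this assumption, [6, Theorem 1] states that $\mathbb E\prod F_i(X_i)\le\prod(\mathbb EF_i(X_i)^{p_i})^{1/p_i}$ for nonnegative measurable $F_i$. Apply Hoeffding's lemma to each factor. ∎

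*Proof of Proposition 1.* The case $\sigma=0$ is trivial, so let $\sigma=1$ and $a=\Phi^{-1}(3/4)$. The function $u\mapsto\mathbb P(|\xi|\le au)$ equals $1/2$ at $u=1$ and has derivative at least $1/5$ on $[0,2]$.

Let $10\varepsilon\le t\le1$. If $\hat\sigma>1+t$, the frequency of $\{|x_i|\le a(1+t)\}$ is at most $1/2+\varepsilon$, so it deviates from its mean by at least $t/10$. By Lemma 8 this has probability at most $e^{-cnt^2/M}$. The same bound holds for $\{\hat\sigma<1-t\}$. Taking $t=1$ gives the second claim.

At least $2n/5$ clean values satisfy $|x_i|\ge a\hat\sigma$. Hence $\hat\sigma^2\le Cn^{-1}\sum x_i^2$, and the Cauchy–Schwarz inequality gives $\mathbb E[\hat\sigma^8;\hat\sigma>2]\le Ce^{-cn/M}$. Integrating the tail bound yields the first claim. ∎

### A.2. Proof of Proposition 2

We use three lemmas.

**Lemma 9.** *Let $\Gamma,\Gamma'$ be covariance matrices with the same diagonal and with norms at most $4M$. For $\|v\|\le1$,*
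$$\big|V_{\Gamma'}(v)-V_\Gamma(v)-v^\top(\Gamma'-\Gamma)v\big|\le\|\Gamma'-\Gamma\|/50.$$

**Lemma 10.** *In model (1), $\mathbb EJ(\Sigma)\le C\sqrt{M\operatorname{tr}\Sigma}\,(\varepsilon+n^{-1/2})$.*

**Lemma 11.**

*(a) Let $P$ be a law and $Q=\otimes_jQ_j$ a product law on $\mathbb R^K$. There is a coupling $(X,X')$ of $P$ and $Q$ with*
$$p_j:=\mathbb P(X_j\ne X'_j)=\mathbb E\,\mathrm{TV}\big(P(X_j\in\cdot\mid X_1,\dots,X_{j-1}),Q_j\big),\qquad\sum_jp_j\le\sqrt{K\,\mathrm{KL}(P,Q)/2}.$$

*(b) If $\max_jp_j\le\varepsilon/100$ and $K\le(\varepsilon n)^2$, then with probability at least $3/4$, $n$ independent copies of $(X,X')$ differ in at most $\varepsilon n$ entries of each column.*

*(c) Suppose that the clean samples under two parameters can be coupled so that, with probability at least $3/4$, the second is an admissible contamination of the first. Then the minimax risk is at least $3/8$ of the distance between the parameters.*

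*Proof of Lemma 9.* Discard the coordinates of variance zero. Let $s=s(\Gamma)$, $H=\Gamma'-\Gamma$ and $X^t\sim\mathcal N(0,\Gamma+tH)$. For smooth $F$ with bounded derivatives, Gaussian integration by parts gives
$$\frac d{dt}\mathbb EF(X^t)=\frac12\sum_{j,k}H_{jk}\,\mathbb E\,\partial_j\partial_kF(X^t).$$
Apply this to $F(x)=\ell(\langle v,c_s(x)\rangle)$, with the clipping function mollified. Since $H_{jj}=0$, no second derivative of the clipping function appears. Removing the mollification by dominated convergence, we get
$$V_{\Gamma'}(v)-V_\Gamma(v)=\int_0^1\mathbb E\big[\cos(\theta Y_t)\,w_t^\top Hw_t\big]\,dt,$$
where $Y_t=\langle v,c_s(X^t)\rangle$ and $(w_t)_j=v_j1\{|X^t_j|\le5s_j\}$. As $\|w_t\|\le\|v\|\le1$,
$$|\cos(\theta Y_t)\,w_t^\top Hw_t-v^\top Hv|\le\|H\|\big(\theta^2Y_t^2/2+2\|v-w_t\|\big).$$
The variable $Y_t$ is an odd 1-Lipschitz function of $X^t$, so $\mathbb EY_t^2\le4M$ by the Gaussian Poincaré inequality. Also $\mathbb E\|v-w_t\|^2\le\mathbb P(|\xi|>5)\le10^{-6}$. The last parenthesis therefore has mean at most $1/100+2/1000$. ∎

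*Proof of Lemma 10.* For all $i$ and $j$,
$$|c_{\hat\sigma}(z_i)_j-c_\sigma(x_i)_j|\le5|\hat\sigma_j-\sigma_j|+10\sigma_j1\{z_{ij}\ne x_{ij}\}.$$
Let $V^0(v)=n^{-1}\sum_i\ell(\langle v,c_\sigma(x_i)\rangle)$. The function $\ell$ is $(2/\theta)$-Lipschitz. Multiplying the last display by $|v_j|$, averaging over $i$ and summing over $j$, we obtain
$$\sup_{\|v\|\le1}|\hat V(v)-V^0(v)|\le C\sqrt M\big(\|\hat\sigma-\sigma\|+\varepsilon\|\sigma\|\big).$$
By symmetrization and the contraction principle, with independent random signs $e_i$,
$$\mathbb E\sup_{\|v\|\le1}|V^0(v)-V_\Sigma(v)|\le C\sqrt M\,\mathbb E\Big\|\frac1n\sum_ie_i\,c_\sigma(x_i)\Big\|\le\frac{C\sqrt M\,\|\sigma\|}{\sqrt n}.$$
Finally, $\mathbb E\|\hat\sigma-\sigma\|\le C\|\sigma\|(\varepsilon+n^{-1/2})$ by Proposition 1, and $\|\sigma\|^2=\operatorname{tr}\Sigma$. ∎

*Proof of Lemma 11.* Part (a) is Marton's coupling [19]. Couple the coordinates maximally, one after the other, and use Pinsker's inequality and the chain rule.

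For (b), let $b=\varepsilon n\ge1$. By Chernoff's bound, the failure probability is at most $b^2(e/100)^b\le1/4$.

For (c), under the first parameter, replace the sample by the second one whenever this is admissible. Under the second parameter, do nothing. The two data sets coincide with probability at least $3/4$, and the triangle inequality applies on that event. ∎

*Proof of Proposition 2.* **Upper bound.** Put $J=J(\Sigma)$. Since $J(\hat\Sigma)\le J$,
$$\sup_{\|v\|\le1}|V_{\hat\Sigma}(v)-V_\Sigma(v)|\le2J,\qquad\delta:=\|s(\hat\Sigma)-\sigma\|\le2J/\sqrt M.$$
If $J>M/2$, then $\|\hat\Sigma-\Sigma\|\le M\le2J$. Otherwise $\delta\le\sqrt M$. Write $\hat\Sigma=D'R'D'$, where $R'$ is a correlation matrix and $D'=\operatorname{diag}s(\hat\Sigma)$. The matrix $\Gamma=DR'D$ has the same diagonal as $\Sigma$. Since
$$\|R'^{1/2}(D-D')\|\le\|R'^{1/2}(D-D')\|_F=\delta,$$
we have $\|\Gamma\|\le4M$ and $\|\Gamma-\hat\Sigma\|\le3\sqrt M\delta$.

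For $G\sim\mathcal N(0,R')$, the vectors $c_\sigma(DG)$ and $c_{s(\hat\Sigma)}(D'G)$ are at distance at most $5\delta$. Hence $|V_\Gamma(v)-V_{\hat\Sigma}(v)|\le10\delta/\theta$. Lemma 9 now gives
$$\tfrac{49}{50}\|\Gamma-\Sigma\|\le\sup_{\|v\|\le1}|V_\Gamma(v)-V_\Sigma(v)|\le CJ.$$
Thus $\|\hat\Sigma-\Sigma\|\le\min(M,CJ)$ in all cases, and Lemma 10 applies.

**Lower bound.** We use matrices supported on $K\le r$ coordinates and omit a common factor $M/2$. Recall that
$$\mathrm{KL}\big(\mathcal N(0,I+H),\mathcal N(0,I)\big)\le\|H\|_F^2/4\qquad\text{for }H\succeq0.\tag{5}$$

First let $K=r\wedge n$ and $\lambda=c\sqrt{K/n}$. For large $K$, there are $e^{cK}$ unit vectors $v$ whose matrices $vv^\top$ are $1/2$-separated. Fano's lemma for the matrices $I_K+\lambda vv^\top$ gives the lower bound $cM\lambda$. For bounded $K$, the two-point bound with $I_K$ and one such matrix gives the same order. This settles the case $\varepsilon^2n<1$.

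If $\varepsilon^2n\ge1$, take
$$K=r\wedge\lfloor\varepsilon^{-2}\rfloor,\qquad\lambda=\varepsilon\sqrt K/100,\qquad v=K^{-1/2}(1,\dots,1).$$
Under $\mathcal N(0,I_K+\lambda vv^\top)$, the law of $X_j$ given the preceding coordinates is $\mathcal N(m_j,s_j^2)$, where
$$m_j=\frac{\lambda/K}{1+(j-1)\lambda/K}\sum_{k<j}X_k,\qquad\mathbb Em_j^2\le\frac{\lambda^2}K,\qquad0\le s_j^2-1\le\frac\lambda K.$$
By Pinsker's inequality, its total variation distance to $\mathcal N(0,1)$ is at most $(|m_j|+s_j^2-1)/2$. So $p_j\le\lambda/\sqrt K=\varepsilon/100$. Since $K\le\varepsilon^{-2}\le(\varepsilon n)^2$, Lemma 11 gives the lower bound $cM\lambda\asymp M\min(1,\varepsilon\sqrt r)$. ∎

### A.3. Proof of Proposition 3

**Lemma 12.** *If $g$ is an even real trigonometric polynomial of degree at most $h$, then $\|g\|_\infty\le12\max_{v\in\mathcal V}|v^\top T(g)v|$.*

*Proof of Lemma 12.* Let $F_Kg$ be the Fejér mean of $g$, with multipliers $(1-|k|/K)_+$. Then $g=2F_{2h}g-F_hg$. For $\omega$ in the grid, $F_Kg(\omega)$ is the sum of $v^\top T(g)v$ over the cosine and sine filters of index $(K,\omega)$. Thus $|g|\le6\max_{\mathcal V}|v^\top T(g)v|$ on the grid. By Bernstein's inequality, the maximum of $|g|$ on the grid is at least $(1-\pi/8)\|g\|_\infty$. ∎

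*Proof of Proposition 3.* **Upper bound.** By equivariance, let $\sigma=1$. Put $b=Mh^{-\alpha}$, and let $g$ be even, of degree at most $h$, with $\|f-g\|_\infty\le b$. Dividing $g+b$ by its mean, which lies in $[1,1+2b]$, gives $f_h\in\mathcal G$ with $\|f_h-f\|_\infty\le4Mb$. Define
$$\zeta=\max_{v\in\mathcal V}|\hat V(v)-V_{T(f_h)}(v)|.$$
The matrices $T(f)$, $T(f_h)$ and $T(g_k)$ have unit diagonal, and $\|T(g)\|\le\|g\|_\infty$ for every $g$. By Lemma 9, the criterion in (4) is at most $\zeta+\|g_k-f_h\|_\infty/50$ at $g=f_h$, and hence also at $g_{k+1}$. Lemma 12 gives
$$\|g_{k+1}-f_h\|_\infty\le24\zeta+\tfrac12\|g_k-f_h\|_\infty.$$
Therefore
$$\|\hat f-f\|_\infty\le48\zeta+3M/n+4Mb+3M|\hat\sigma^2-1|.\tag{6}$$

It remains to bound $\zeta$. Let $u^0_t$ be $x_t$ clipped to $[-5,5]$, and let $V^0$ be $\hat V$ computed from $u^0$. We have $|u_t-u_t^0|\le C|\hat\sigma-1|+10\cdot1\{z_t\ne x_t\}$. Since $\|v\|_1\le\sqrt{2h}$,
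$$|\hat V(v)-V^0(v)|\le C_M\sqrt h\,(\varepsilon+|\hat\sigma-1|).$$
Next, $V^0(v)$ has mean $V_{T(f)}(v)$. By Young's convolution inequality it is a $C_M\sqrt{h/n}$-Lipschitz function of $(x_1,\dots,x_n)$, whose covariance matrix has norm at most $M$. As $|\mathcal V|\le32h$, Gaussian concentration gives
$$\mathbb E\max_{\mathcal V}|V^0-V_{T(f)}|\le C_M\sqrt{h\log n/n}.$$
Finally, $|V_{T(f)}-V_{T(f_h)}|\le2\|f-f_h\|_\infty$ by Lemma 9. With Proposition 1 and (6), the risk is at most $C_M\{\sqrt h(\varepsilon+\sqrt{\log n/n})+h^{-\alpha}\}$, which is the announced rate.

**Lower bound.** For an integer $K\ge1$, let $B(\omega)=K^{-1}\sum_{|k|<K}(1-|k|/K)e^{ik\omega}\in[0,1]$. For $0<\lambda\le K^{-\alpha}$, $\omega_l=2\pi l/K$ and $0\le l\le K/2$, set
$$f_l(\omega)=1+\tfrac\lambda2\{B(\omega-\omega_l)+B(\omega+\omega_l)\}.$$
These densities belong to $\mathcal F(\alpha,M)$ and have variance in $[1,2]$. Their values at the points $\omega_l$ show that they are $\lambda/2$-separated from each other and from $1$. By (5), the divergence of a sample of length $n$ from white noise is at most $n\lambda^2/(4K)$.

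Fano's lemma with $K\asymp(n/\log n)^{1/(2\alpha+1)}$ and $\lambda=c_\alpha K^{-\alpha}$ gives the term $(\log n/n)^{\alpha/(2\alpha+1)}$.

Now take $K=\lfloor\varepsilon^{-2/(2\alpha+1)}\rfloor$ and $\lambda=\varepsilon\sqrt K/2$. Lemma 11(a) couples $f_0$ with white noise with at most $\varepsilon n/4$ differences in expectation. Markov's inequality and Lemma 11(c) give the term $\varepsilon^{2\alpha/(2\alpha+1)}$. ∎

### A.4. Proofs of Propositions 4, 5 and 6

In the Gaussian case, discard the columns with $\sigma_j=0$, for which $\hat\sigma_j=0$. Let $M=\|\Sigma\|$ and $S=(\operatorname{sign}x_{ij})\in\mathcal U$, with rows $S_i$. Lemma 8 with $p_j=M/\sigma_j^2$ gives
$$\mathbb E\exp\langle t,DS_i\rangle\le\exp(M\|t\|^2/2).\tag{7}$$

**Lemma 13.** *Let $U$ be any random element of $\mathcal U$, and let $\Sigma_U=\hat D\sin(\frac\pi{2n}U^\top U)\hat D$. Then*
$$\mathbb E\|\Sigma_U-\Sigma\|_F\le C\,\mathbb E\big[\|\hat\sigma\|(N(U)+N(S))\big]+C\operatorname{tr}\Sigma/\sqrt n+C\varepsilon\sqrt{M\operatorname{tr}\Sigma}.$$

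*Proof of Lemma 13.* Each column of $\Delta=U-S$ belongs to $2\mathcal W$, and $U^\top U-S^\top S=U^\top\Delta+\Delta^\top S$. Bounding the first term column by column and the second row by row, we get
$$n^{-1}\|\hat D(U^\top U-S^\top S)\hat D\|_F\le2\|\hat\sigma\|\,(N(U)+N(S)).$$

Let $R=D^{-1}\Sigma D^{-1}$ and $A=\mathbb ES_1S_1^\top$. Sheppard's formula reads $R=\sin(\pi A/2)$. The entries of $S^\top S/n-A$ have $L^4$ norm at most $C/\sqrt n$. Hölder's inequality and Proposition 1, applied entrywise, give
$$\mathbb E\|\hat D(S^\top S/n-A)\hat D\|_F\le C\operatorname{tr}\Sigma/\sqrt n,\qquad\mathbb E\|\hat DR\hat D-\Sigma\|_F\le C\|\Sigma\|_F(\varepsilon+n^{-1/2}).$$
The claim follows because the sine is 1-Lipschitz and $\|\Sigma\|_F\le\sqrt{M\operatorname{tr}\Sigma}\le\operatorname{tr}\Sigma$. ∎

*Proof of Proposition 4.* Since $N(\hat U)\le N(S)$, it suffices to bound $\mathbb E\|\hat\sigma\|N(S)$. Let $N^0$ be $N(S)$ computed with $D$ in place of $\hat D$, and let $\eta_j=(\hat\sigma_j-2\sigma_j)_+$. Then
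$$N(S)\le2N^0+\|\eta\|,\qquad\|\hat\sigma\|\le2\|\sigma\|+\|\eta\|,\qquad N^0\le\|\sigma\|.$$
Proposition 1 gives $\mathbb E\|\eta\|^2\le Ce^{-cn}\operatorname{tr}\Sigma$. Hence
$$\mathbb E\|\hat\sigma\|N(S)\le4\|\sigma\|\,\mathbb EN^0+C\operatorname{tr}\Sigma/\sqrt n.$$
With $\tau=\sqrt{2M\log(1/\varepsilon)}$, we have
$$N^0\le2\varepsilon\tau+\sup_{\|v\|\le1}\frac1n\sum_i\big(|\langle v,DS_i\rangle|-\tau\big)_+.$$
By (7), each summand has mean at most $C\varepsilon\sqrt M$. By symmetrization and contraction, the centered supremum has mean at most $C\|\sigma\|/\sqrt n$. This proves the upper bound.

For the lower bound we again omit the factor $M/2$. At least half of the symmetric $r\times r$ sign matrices $W$ satisfy $\|W\|\le C\sqrt r$. For large $r$, the Varshamov–Gilbert argument selects $e^{cr^2}$ of them at mutual Frobenius distance at least $cr$. Fano's lemma for the matrices $I_r+cW/\sqrt n$ gives $cMr/\sqrt n$. For bounded $r$, this follows from Proposition 2.

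It remains to treat the case $\varepsilon^2n\ge r$. Lemma 11 then applies to $(1+\varepsilon/50)I_r$ and $I_r$, and gives $cM\varepsilon\sqrt r$. ∎

*Proof of Proposition 5.* For an array $U$ with rows $U_i$, let
$$Q(U)=\max_{|I|\le2\varepsilon n}\Big\|\frac1n\sum_{i\in I}U_iU_i^\top\Big\|.$$
Let $U$ minimize $Q$ among the arrays that differ from $z$ in at most $\varepsilon n$ entries per column, and estimate $\Sigma$ by $U^\top U/n$. Then $Q(U)\le Q(x)$. Each column of $\Delta=U-x$ has at most $2\varepsilon n$ nonzero entries, and so has norm at most $2\sqrt{nQ(x)}$. The identity $U^\top U-x^\top x=U^\top\Delta+\Delta^\top x$ yields
$$n^{-1}\|U^\top U-x^\top x\|_F\le4\sqrt d\,Q(x).$$

For a fixed $I$, a net argument and Bernstein's inequality give $\|\sum_{i\in I}x_ix_i^\top\|\le C(|I|+d+t)$ with probability at least $1-e^{-t}$. A union bound over $I$ gives $\mathbb EQ(x)\le C(\varepsilon\log(1/\varepsilon)+d/n)$. Since $\mathbb E\|x^\top x/n-\Sigma\|_F\le Cd/\sqrt n$ and $d\le n$, the upper bound follows.

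The lower bound $cd/\sqrt n$ is contained in Proposition 4. If $\varepsilon\log(1/\varepsilon)\ge\sqrt{d/n}$, then $d\le\varepsilon n$. Compare the zero vector with a vector of independent symmetric coordinates, each of absolute value $c\sqrt{\log(1/\varepsilon)}$ with probability $\varepsilon/100$ and zero otherwise. For small $c$ both laws are in the class, and Lemma 11 gives the second term. ∎

*Proof of Proposition 6.* Let $\mathcal E$ be the set of linear functionals $\Lambda$ on homogeneous polynomials of degree $q$ in $v$ which are nonnegative on squares and satisfy $\Lambda(\|v\|^q)=1$. Put
$$P(U)=\max_{\Lambda\in\mathcal E}\frac1n\sum_i\Lambda\big(\langle v,\hat DU_i\rangle^q\big).$$
The function $P$ is convex, because the second derivative of $y\mapsto\Lambda(\langle v,y\rangle^q)$ in any direction is $\Lambda$ of a square. Its value and a subgradient are given by a semidefinite program of size $d^{O(q)}$. It can thus be minimized over the polytope $\mathcal U$, to any polynomial accuracy, in polynomial time. We use $\Sigma_U$ for a minimizer $U$.

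Evaluations at unit vectors belong to $\mathcal E$. Hölder's inequality therefore bounds both $N(U)$ and $N(S)$ by $(2\varepsilon)^{1-1/q}P(S)^{1/q}$.

The main theorem of [9] states that, for any vector satisfying (7), the polynomial $(CqM)^{q/2}\|v\|^q-\mathbb E\langle v,DS_1\rangle^q$ is a sum of squares. Let $Z$ be the Frobenius norm of $n^{-1}\sum_i(DS_i)^{\otimes q}-\mathbb E(DS_1)^{\otimes q}$. Then $\mathbb EZ^2\le(\operatorname{tr}\Sigma)^q/n\le M^q$. Viewing this tensor as a quadratic form in $v^{\otimes q/2}$ shows that
$$\big((CqM)^{q/2}+Z\big)\|v\|^q-\frac1n\sum_i\langle v,DS_i\rangle^q$$
is a sum of squares.

Let $a=\max_j\hat\sigma_j/\sigma_j$. The polynomial $a^q\|v\|^q-\|D^{-1}\hat Dv\|^q$ is also a sum of squares. Substituting $D^{-1}\hat Dv$ for $v$ above gives $P(S)\le a^q((CqM)^{q/2}+Z)$. By Proposition 1, $\mathbb Ea^4\le16+Cde^{-cn}\le C$. Hölder's inequality now gives $\mathbb E\|\hat\sigma\|P(S)^{1/q}\le C_q\sqrt{M\operatorname{tr}\Sigma}$, and Lemma 13 applies. ∎

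### A.5. Proof of Proposition 7

Let $\sigma=1$ and $s_t=\operatorname{sign}x_t$ for $1\le t\le n$. By Lemma 8, $\mathbb E\exp\langle a,s\rangle\le\exp(M\|a\|^2/2)$ for all $a\in\mathbb R^n$.

**Lemma 14.** *We have $\mathbb EN'(s)\le C\sqrt M\,\big(\varepsilon\sqrt{\log(1/\varepsilon)}+p^2/n\big)$.*

*Proof of Lemma 14.* Let $b=2p+1$, $m=\lceil n/b\rceil$ and $S_t=(s_{t-p},\dots,s_{t+p})$. Fix a residue class of times modulo $b$; its windows are disjoint. Let $w$ be supported on this class, with $k$ entries equal to $\pm1$ and the others zero. For a unit vector $v$, the variable $\langle v,\sum_tw_tS_t\rangle$ is then sub-Gaussian with variance parameter $Mk$.

There are at most $(2em/k)^k$ such $w$, and the unit sphere has a $1/2$-net of size $5^b$. By a union bound, there is a variable $Y\ge0$ with $\mathbb P(Y>y)\le e^{-y}$ such that, for all $k$ and all such $w$,
$$\Big\|\sum_tw_tS_t\Big\|\le C\sqrt M\big(k\sqrt{\log(em/k)}+b+Y\big)\le C\sqrt M\big((k+\varepsilon m)\sqrt{\log(e/\varepsilon)}+b+Y\big).$$
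The last bound is affine in $k$. By convexity, it extends to all $w$ supported on the class with entries in $[-1,1]$, with $k=\|w\|_1$. Summing over the $b$ classes and using $mb\le4n$ proves the lemma. ∎

*Proof of Proposition 7.* With $\Delta=\hat u-s\in2\mathcal W$,
$$\gamma_k(\hat u)-\gamma_k(s)=\frac1n\sum_t\Delta_t\hat u_{t+k}+\frac1n\sum_t\Delta_ts_{t-k}.$$
The vector of these differences, for $1\le k\le p$, thus has norm at most $2N'(\hat u)+2N'(s)\le4N'(s)$.

Split the pairs $\{t,t+k\}$ into two families according to the parity of $\lfloor(t-1)/k\rfloor$. The pairs in each family are disjoint, and Lemma 8 applies to them with $p_i=M^2$. So $\operatorname{Var}\gamma_k(s)\le CM^2/n$. Moreover, $\mathbb E\gamma_k(s)=(1-k/n)\frac2\pi\arcsin\rho_k$, where $\rho=(\rho_1,\dots,\rho_p)$ is the vector of true autocorrelations. By Lemma 14 and $p^3\le n$,
$$\mathbb E\|\hat\rho-\rho\|\le C_M\big(\sqrt{p/n}+\varepsilon\sqrt{\log(1/\varepsilon)}\big).$$

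Let $\rho'$ be the autocorrelations of the fitted process and $T'$ its $p\times p$ correlation matrix. Then $\|\rho'-\rho\|\le2\|\hat\rho-\rho\|$ and $T'\succeq I/M$. Put $\delta_k=\rho'_k-\rho_k$ for $|k|\le p$. The Yule–Walker equations give
$$\big(T'(\hat\phi-\phi)\big)_k=\delta_k-\sum_{j=1}^p\phi_j\delta_{k-j},\qquad1\le k\le p.$$
The innovation variance is at most 1 and $f\ge1/M$, so $|1-\sum_j\phi_je^{ij\omega}|^2\le M$. Parseval's identity gives $\|\hat\phi-\phi\|\le\sqrt2M^{3/2}\|\rho'-\rho\|$, which proves the upper bound.

For the lower bound, take unit innovation variance and $\phi\in\{0,c/\sqrt n\}^p$. Since $\|\phi\|_1\le c$, these processes belong to $\mathcal A(p,2)$ for small $c$. Neighbouring spectral densities differ by $O(c/\sqrt n)$ uniformly, so the divergence between the corresponding samples is $O(c^2)$. Assouad's lemma gives the lower bound $cp/\sqrt n$ in $\ell_1$ norm, hence $c\sqrt{p/n}$ in Euclidean norm.

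Finally, the divergence from white noise of an AR(1) sample with coefficient $c\varepsilon$ is $O(nc^2\varepsilon^2)$. For small $c$, Lemma 11(a), Markov's inequality and Lemma 11(c) give the lower bound $c\varepsilon$. ∎
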